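\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\rbs}{\textsc{Red--Blue Separation}\xspace}
\newcommand{\hulls}{\textsc{Minimum Vertex Hulls}\xspace}
\newcommand{\terrain}{\textsc{Terrain Simplification}\xspace}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Minimum-Link Separation and Terrain Simplification\\ are \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \rbs problem asks whether two finite point sets in the plane can be separated by a simple polygon with at most $k$ edges. The \terrain problem asks whether some triangulated terrain with at most $k$ vertices passes within vertical distance $\eps$ of given sample points. Both have been known to be NP-hard since the early 1990s. We determine their complexity: both are \ER-complete, the second for every fixed rational $\eps\ge 0$. We obtain the same classification for minimum-link simple polygons in a given homotopy class, for bichromatic partition into triangles, and for enclosing disjoint polygons in disjoint hulls with few vertices. The last problem, which has been described in the literature as NP-complete, is \ER-complete already if we ask to enclose convex polygons in triangles. For all five problems, rational solutions may need exponentially many bits.
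\end{abstract}

\section{Introduction}

We prove that several classical problems on separating and approximating data by piecewise linear objects are \ER-complete. After an example and some history, we state the results and recall the existential theory of the reals. The section ends with the intermediate problem from which all our reductions start.

\paragraph{A Concrete Example}
Suppose that a survey has measured the elevation at many locations and has labeled each location as forest or open land. A map should show the forest as a polygon with few edges, and the relief as a triangulated surface with few vertices. There is no reason to put these vertices at surveyed locations. However, the polygon must not run into itself, and the surface must have a single height above each point. We ask how hard it is to find the smallest such descriptions.

\paragraph{Historic Background}
Edelsbrunner and Preparata~\cite{EP88} showed how to find a \emph{convex} separating polygon with the fewest edges efficiently. For simple polygons, Fekete~\cite{F92} proved NP-hardness and Mitchell~\cite{M93} gave a logarithmic approximation. Guibas, Hershberger, Mitchell, and Snoeyink~\cite{GHMS93} studied the simplification of polygons and subdivisions, and proved NP-hardness when self-intersections are forbidden. Das and Joseph~\cite{DJ92} considered enclosing disjoint polygons in disjoint hulls with the fewest vertices and showed that this is NP-hard. Mitchell and Suri~\cite{MS95} gave approximation algorithms for such separating families, and refer to the decision problem as NP-complete. Agarwal and Suri~\cite{AS98} proved that terrain simplification is NP-hard, by way of the problem of covering blue points with disjoint triangles that avoid red points. For recent work on the latter problem, see Bergold et al.~\cite{B25}.

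To our knowledge, NP-hardness is the best previous lower bound for each of these problems, and no proof of membership in NP has been given for any of them.

\paragraph{Motivation}
For convex separators there is a short certificate. We guess which points each facet cuts off, and then find each facet by its own linear program; see Guo~\cite{G26} for the three-dimensional case. For a simple polygon or a terrain this argument fails, because the parts also have to avoid one another. Our results show that this requirement can express arbitrary systems of strict polynomial inequalities. Unless $\mathrm{NP}=\ER$, no other kind of short certificate exists either.

\subsection{Results and Related Problems}

All input coordinates are rational, and solutions may use arbitrary real coordinates. Polygons and triangles are closed sets, and \emph{disjoint} means that there is no common point.

In \rbs we are given disjoint finite sets of red and blue points in the plane and an integer $k$. We ask for a simple polygon with at most $k$ edges that has all red points in its interior and all blue points in its exterior.

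\begin{theorem}\label{thm:rb}
\rbs is \ER-complete.
\end{theorem}

The proof is in Section~\ref{sec:rb}. It also applies if input points may lie on the boundary of the polygon.

\paragraph{Homotopic Simplification}
The same construction applies to simplifying a polygon without moving it across given landmarks, a version with point obstacles of a problem of Guibas et al.~\cite{GHMS93}.

\begin{corollary}\label{cor:homotopy}
Given a finite set $S$ of points, a simple closed polygonal curve that avoids $S$, and an integer $k$, it is \ER-complete to decide whether the curve is freely homotopic in $\mathbb{R}^2\setminus S$ to a simple closed polygonal curve with at most $k$ edges.
\end{corollary}

\paragraph{Disjoint Hulls}
In \hulls~\cite{DJ92} we are given disjoint polygons $P_1,\dots,P_n$ and an integer $k$. We ask for disjoint polygons $R_i\supseteq P_i$ with at most $k$ vertices in total. Section~\ref{sec:hulls} contains the proofs of the next two results.

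\begin{theorem}\label{thm:hulls}
\hulls is \ER-complete, even if all $P_i$ are convex and $k=3n$.
\end{theorem}

Thus this problem is not NP-complete unless $\mathrm{NP}=\ER$.

\begin{corollary}\label{cor:partition}
It is \ER-complete to decide whether given blue points can be covered by at most $k$ disjoint triangles that contain none of the given red points.
\end{corollary}

\paragraph{Terrain Simplification}
A \emph{terrain} is a triangulation of a polygon together with a continuous function $f$ that is affine on each triangle. In \terrain~\cite{AS98} we are given \emph{samples} $(p,z)\in\mathbb{Q}^2\times\mathbb{Q}$ with distinct locations $p$, a tolerance $\eps$, and an integer $k$. We ask for a terrain with at most $k$ vertices such that $f(p)$ is defined and $|f(p)-z|\le\eps$ for every sample.

\begin{theorem}\label{thm:terrain}
\terrain is \ER-complete for every fixed rational $\eps\ge0$. This remains true if the domain of the terrain has to be a given rectangle.
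\end{theorem}

We prove this in Section~\ref{sec:terrain}. The case $\eps=0$ is exact interpolation.

\paragraph{Size of Coordinates}
The following consequence needs no complexity assumption. Its proof is at the end of Section~\ref{sec:mech}.

\begin{corollary}\label{cor:bits}
Each of the five problems has yes-instances of arbitrarily large size $s$ for which every solution with rational coordinates has $2^{s^{\Omega(1)}}$ bits.
\end{corollary}

\subsection{Existential Theory of the Reals}

The class \ER consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP, and the inclusion is believed to be strict. The compendium~\cite{SCM24} surveys the class.

We use two known results. First, a problem is in \ER if its yes-instances have witnesses that consist of polynomially many real numbers and can be verified in polynomial time on a real RAM~\cite{EHM20}. Second, the following problem is \ER-hard by the work of Mn\"ev and Shor~\cite{M88,S91}; see~\cite{M14} for an exposition. We are given a sign $\chi(i,j,l)\in\{-1,1\}$ for all $1\le i<j<l\le n$. We have to decide whether $\chi$ is \emph{realizable}, that is, whether there are points $p_1,\dots,p_n$ in the plane with
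\begin{equation}\label{eq:ot}
\chi(i,j,l)\,\det(p_j-p_i,\;p_l-p_i)>0\qquad\text{for all }i<j<l.
\end{equation}

Several ingredients of our proofs have precedents. Encoding inequalities by pieces that push one another is central to the hardness proofs for packing by Abrahamsen, Miltzow, and Seiferth~\cite{AMS20}. Obtaining squares from fractional linear functions goes back to the work on the art gallery problem~\cite{AAM18}. Miltzow and Schmiermann~\cite{MS24} explain the role of one convex and one concave inequality on a small range. In our setting the pieces are not rigid, and disjointness provides only strict inequalities.

\subsection{Loosening a Mechanism}\label{sec:def}

A \emph{mechanism} is a finite family of segments, called \emph{bars}, and triangles, called \emph{connectors}, with the following structure. All coordinates are rational.
\begin{itemize}[leftmargin=*]
\item The bars are disjoint, and so are the connectors. A bar and a connector are disjoint or share a single point, called a \emph{contact}, which is a corner of the connector and an interior point of the bar. Every corner of a connector is a contact.
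\item Each bar has a designated \emph{inner} and \emph{outer} side. For an edge of a connector, the inner side is the side that contains the connector.
\item Some interior points of bars and of connector edges, different from the contacts, are \emph{marks}. A bar is either a \emph{lever}, with one mark, or a \emph{wall}, with two. A connector has one edge with two marks, its \emph{base}, and two edges with one mark each, its \emph{legs}.
\end{itemize}

A \emph{$\delta$-perturbation} moves each endpoint of a bar and each corner of a connector by at most $\delta$. The marks stay where they are. The perturbation is a \emph{$\delta$-loosening} if it has two properties.
\begin{enumerate}[label=(L\arabic*)]
\item Each mark lies on the line through its perturbed segment, or on the inner side of that line.
\item At each contact, the perturbed corner lies strictly on the connector's side of the line through the perturbed bar.
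\end{enumerate}
A perturbed segment is \emph{tight} if it passes through its marks, and a loosening is tight if all its segments are. So a tight lever can rotate about its mark, while a tight wall stays on its line.

A bar is \emph{one-sided} if all connectors that touch it lie on its outer side. We can \emph{thicken} such a bar to a flat triangle on its inner side without creating new intersections. A mechanism is one-sided if all its bars are.

An \emph{outline} of a mechanism is a closed polygonal curve $Z$, with distinct vertices and no straight angles, whose only self-intersections are the contacts. We require that every bar and every leg is an edge of $Z$. We also require that every base, after removal of an open \emph{gap} that lies strictly between its marks, consists of two edges of $Z$.

\begin{theorem}\label{thm:mech}
Given $\chi$, we can compute in polynomial time a mechanism $M$ and a rational $\delta_0>0$ such that the following holds.
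\begin{enumerate}[label=(\alph*)]
\item If $\chi$ is realizable, then $M$ has a tight $\delta$-loosening for every $\delta>0$.
\item In every $\delta_0$-loosening, the negated slopes of $2n$ designated levers are the coordinates of a realization of $\chi$.
\end{enumerate}
We can require either that $M$ is one-sided or that $M$ is given together with an outline.
\end{theorem}

We prove Theorem~\ref{thm:mech} in Section~\ref{sec:mech} and first show how to apply it.

Our constructions choose sufficiently small positive rationals in a constant number of rounds. In each round, polynomially many nonzero expressions of constant degree in the coordinates constructed so far have to keep their signs. Hence these numbers have polynomial length and can be computed in polynomial time.

\section{Red--Blue Separation is \texorpdfstring{\ER}{ER}-Complete}\label{sec:rb}

We treat membership for all five problems, and then give the reduction for Theorem~\ref{thm:rb}.

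\paragraph{\ER-membership}
Each problem has an obvious solution of polynomial size if $k$ is ignored. For \rbs, take a thin neighborhood of a polygonal path through the red points that avoids the blue points. So we may assume that $k$ is polynomially bounded. The witness consists of the combinatorial structure of a solution and the coordinates of its vertices. A real RAM can test simplicity, disjointness, containment, and vertical errors in polynomial time. To test homotopy, it records how the two curves cross disjoint rays that start at the points of $S$, and compares the cyclically reduced words.

\paragraph{Construction}
Let $M$, $\delta_0$, and an outline $Z$ be given by Theorem~\ref{thm:mech}, and let $k$ be the number of vertices of $Z$. A \emph{chord} is a segment between any two vertices of $Z$. The contacts subdivide the edges of $Z$ into \emph{pieces}. On each edge of $Z$ that is part of a base, we choose a point strictly between the mark and the gap and call it a \emph{stop}.

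The input points will be the endpoints of short segments, called \emph{gates}. We start with two kinds.
\begin{itemize}[leftmargin=*]
\item On each piece, choose an interior point that lies only on chords collinear with the piece. A \emph{piece gate} crosses the piece at this point.
\item A \emph{side gate} starts at each mark and leaves $Z$ perpendicularly towards the outer side. Another side gate starts at each stop and leaves $Z$ perpendicularly towards the inner side.
\end{itemize}
Each of these gates is so short that it meets $Z$ in just one point, its \emph{foot}, and meets no chord that avoids its foot.

Next, choose $\delta\le\delta_0$ such that the $\delta$-disks around the vertices of $Z$ are disjoint and contain no foot. We also require that moving the vertices within these disks changes no nonzero orientation of three points among the vertices and gate endpoints, and that it creates no new intersection of a chord with a gate. After $\delta$ is fixed, we add a third kind of gate.
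\begin{itemize}[leftmargin=*]
\item For each vertex $v$ of $Z$, choose affine coordinates with origin $v$ in which the two edges at $v$ run along the positive axes and the square $[-3,3]^2$ lies in the $\delta$-disk around $v$. The \emph{vertex gates} of $v$ are $\{1+j/k\}\times[-\gamma,\gamma]$ and $[-\gamma,\gamma]\times\{1+j/k\}$ for $j=0,\dots,k$. Here $\gamma<1/(11k)$ is so small that each of them meets $Z$ only in its midpoint.
\end{itemize}
A gate endpoint that is not on $Z$ is red if $Z$ winds around it an odd number of times, and blue otherwise. A mark or stop receives the color opposite to that of the other endpoint of its gate. Every gate now has endpoints of different colors, so the boundary of a separating polygon meets every gate.

\paragraph{Completeness}
Suppose that $\chi$ is realizable. Take a tight $\delta'$-loosening for a very small $\delta'$, and move the corresponding vertices of $Z$. By (L2), all contacts open and the curve becomes simple. By tightness, all marks and stops still lie on their edges.

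Now translate the line of each bar and each leg slightly towards its outer side. Rotate the line of each edge on a base slightly about a point between its mark and its stop, so that the mark is on the inner side and the stop on the outer side. Consecutive edges are not parallel, so the new lines define a nearby simple polygon $Q$ with $k$ edges. The input points that are not on $Z$ keep their winding numbers, and each side gate is crossed exactly once. Thus $Q$ separates the red points from the blue points.

\paragraph{Soundness}
Let $Q$ be a simple polygon with at most $k$ edges whose boundary meets all gates. We extract a $\delta$-loosening from $Q$.

\begin{claim}
The $\delta$-disk around each vertex $v$ of $Z$ contains exactly one vertex $v'$ of $Q$, and $Q$ has no other vertices.
\end{claim}
\begin{proof}
Use the coordinates at $v$. Some edge of $Q$ meets two of the $k+1$ vertical gates. Its slope is at most $2\gamma k$ in absolute value, so its line satisfies $|y|\le 11\gamma k<1$ for $|x|\le3$. In the same way, the line of another edge satisfies $|x|<1$ for $|y|\le3$. If $Q$ had no vertex in $[-3,3]^2$, both edges would traverse this square and cross. So each of the $k$ disjoint disks contains a vertex of $Q$.
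\end{proof}

If $v'w'$ is an edge of $Q$, we say that it \emph{follows} the chord $vw$, and that this chord is \emph{used}. Every vertex of $Z$ is an endpoint of exactly two used chords. Two used chords with a common interior point are collinear, since otherwise the edges that follow them would cross.

\begin{claim}\label{cl:cover}
Every piece is contained in a used chord. An edge of $Q$ that meets a side gate follows a chord that contains the piece on which the gate has its foot.
\end{claim}
\begin{proof}
If an edge meets a piece gate or a side gate, then so does its chord, by the choice of $\delta$. Hence the chord contains the foot. For a piece gate, this makes the chord collinear with the piece. No vertex lies in the interior of a piece, so the chord contains the piece. For a side gate, the foot is then an interior point of a used chord along the piece. So every used chord through the foot is collinear with the piece and contains it.
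\end{proof}

\begin{claim}\label{cl:contact}
Let $u$ be a contact. Every used chord with $u$ in its interior is collinear with the bar at $u$. The two used chords that end at $u$ run along the two connector edges at $u$, one along each.
\end{claim}
\begin{proof}
Four pieces end at $u$, and each lies in a used chord. The two used chords that end at $u$ contain at most one of these pieces each. So at least two of the pieces lie in used chords that have $u$ in their interior. All such chords are collinear, and the only two collinear pieces at $u$ are those of the bar. The other two pieces must therefore lie in the chords that end at $u$.
\end{proof}

We now define the perturbation and check (L1). Each corner $u$ of a connector moves to $u'$. By Claim~\ref{cl:contact}, a piece of a connector edge lies in exactly one used chord, and this chord ends at every contact at which the piece ends. For a leg $uw$, it follows that $u'w'$ is an edge of $Q$. By Claim~\ref{cl:cover}, this edge meets the gate of the mark of the leg. The other endpoint of the gate is strictly on its outer side, so (L1) holds for the leg.

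For a base with endpoint $u$, one edge of $Q$ with endpoint $u'$ meets the gates of both the mark and the stop next to $u$. At the stop this edge is on the base line or on its inner side, and at the mark it is on the base line or on its outer side. Hence $u'$, which lies beyond the mark, is on the base line or on its outer side. The same holds at the other endpoint, which gives (L1) for the base.

For a mark on a bar, take an edge of $Q$ that meets its gate. Its chord runs along the bar by Claim~\ref{cl:cover}, and does not end at a contact of the bar by Claim~\ref{cl:contact}. So the chord contains the whole bar, and the edge contains a $\delta$-perturbation of the bar that satisfies (L1) for this mark. For a wall we may obtain two such edges. They do not cross, so the outer one satisfies (L1) for both marks, and we use that one.

It remains to check (L2) at a contact $u$. Let $e$ be the edge chosen for its bar, and let $uw$ be a leg at $u$. Since orientations are preserved, $w'$ lies strictly on the connector's side of $e$, and the endpoints of $e$ lie on opposite sides of the line $u'w'$. If $u'$ were not strictly on the connector's side of $e$, the nonadjacent edges $e$ and $u'w'$ would intersect. So we have a $\delta$-loosening, and $\chi$ is realizable. This proves Theorem~\ref{thm:rb}.

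\begin{proof}[Proof of Corollary~\ref{cor:homotopy}]
Let $S$ be the set of all red and blue points. At each contact, cut off a tiny tip of the connector's corner from $Z$, without passing over a point of $S$. Then move the edges off the marks and stops as in the completeness proof. This gives, in polynomial time, a simple separating polygon $Q_1$.

Let $Z^\circ$ arise from $Z$ by a small detour on the outer side of each mark and on the inner side of each stop. Both $Q_1$ and the polygon from the completeness proof are homotopic to $Z^\circ$ in $\mathbb{R}^2\setminus S$. Conversely, a simple polygon that is homotopic to $Q_1$ has the same winding numbers around $S$, so it separates the colors. Hence $(S,Q_1,k)$ is a yes-instance if and only if $\chi$ is realizable.
\end{proof}

\section{Minimum Vertex Hulls}\label{sec:hulls}

Take a one-sided mechanism from Theorem~\ref{thm:mech} and thicken its bars. Let $T_1,\dots,T_m$ be the resulting triangles, with the thickened bars listed before the connectors. Two triangles are \emph{$\delta$-close} if their corners can be matched at distance at most $\delta$. After decreasing $\delta_0$ if necessary, we have the following.

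\begin{observation}\label{obs:triangles}
Let $R_i$ be $\delta_0$-close to $T_i$ for all $i$. These triangles induce a loosening if and only if they are disjoint and each $R_i$ contains the marks of $T_i$.
\end{observation}

Indeed, a point near a mark or a contact in the interior of an edge of $T_i$ lies strictly on the inner side of the other two edges of $R_i$. So it belongs to $R_i$ if and only if it is not on the outer side of the remaining edge. Moreover, (L2) provides a separating line for two triangles that were in contact, and all other pairs stay disjoint.

The next lemma confines a triangle by finitely many points. Let $\xi_1,\xi_2,\xi_3$ be the barycentric coordinates of a triangle $T$, and let $0<\gamma\le1/108$. An \emph{anchor} for corner $j$ is an interior point of $T$ with $\xi_j\ge1-\gamma$. A \emph{guard point} for the opposite edge is a point with $-\gamma\le\xi_j<0$ whose other two coordinates lie in $[1/3,1]$.

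\begin{lemma}\label{lem:pin}
If a triangle $R$ contains an anchor for each corner of $T$ and misses a guard point for each edge of $T$, then $R$ is $(38\gamma\operatorname{diam}T)$-close to $T$.
\end{lemma}
\begin{proof}
Let $g\notin R$ be a guard point for the edge opposite corner $1$. Take an affine function $\psi=\sum_j\psi_j\xi_j$ with $\psi\ge0$ on $R$, with $\psi(g)<0$, and with $\max_j|\psi_j|=1$. The anchors give $\psi_j\ge-2\gamma$ for all $j$. Then $\psi(g)<0$ gives $\xi_2(g)\psi_2<3\gamma$, so $|\psi_2|\le9\gamma$. Likewise $|\psi_3|\le9\gamma$, and hence $\psi_1=1$.

For a point of $R$, put $\Lambda=\sum_j|\xi_j|$. We have shown that $\xi_1\ge-9\gamma\Lambda$, and the same holds for $\xi_2$ and $\xi_3$. The coordinates sum to $1$, so $\Lambda\le1+54\gamma\Lambda$ and thus $\Lambda\le2$. Therefore all coordinates are at least $-18\gamma$ on $R$. A corner of $R$ that maximizes $\xi_j$ has $\xi_j\ge1-\gamma$, so its other two coordinates lie in $[-18\gamma,19\gamma]$. This gives the bound.
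\end{proof}

A \emph{guard} for an edge of $T_i$ is a small triangle that consists of guard points for this edge. There are only finitely many contacts, so we can choose one guard per edge such that the guards are disjoint from each other and from all $T_j$.

\begin{proof}[Proof of Theorem~\ref{thm:hulls}]
Choose $\gamma$ with $38\gamma\operatorname{diam}T_i\le\delta_0$ for all $i$. Let $P_i$ be the convex hull of the marks of $T_i$ and one anchor for each corner. It contains no corner of $T_i$, so the $P_i$ are disjoint. The instance consists of the $P_i$ and the $3m$ guards, with a budget of three vertices per polygon.

If $\chi$ is realizable, a sufficiently small loosening gives disjoint triangles that contain the marks and anchors and avoid the guards. Each guard serves as its own hull. Conversely, the budget forces all hulls to be triangles. By Lemma~\ref{lem:pin}, the hull of $P_i$ is $\delta_0$-close to $T_i$. Observation~\ref{obs:triangles} gives a loosening, so $\chi$ is realizable.
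\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partition}]
Color the marks and the chosen anchors blue, and color one point of each guard red. For $j=1,\dots,m$, add a blue point $c_j$ in the interior of $T_j$ that lies on no line through a contact and an earlier blue point. The segment from $c_j$ to a blue point of another triangle contains no contact, so it leaves $\bigcup_iT_i$. Put a red point on each such segment outside this union. Let $k=m$.

A sufficiently small loosening is a solution. Conversely, in any solution the points $c_j$ lie in $m$ different triangles, and the triangle of $c_j$ contains no blue point of $T_i$ for $i\ne j$. Hence it contains all blue points of $T_j$. Lemma~\ref{lem:pin} and Observation~\ref{obs:triangles} apply as before.
\end{proof}

\section{Terrain Simplification}\label{sec:terrain}

To prove Theorem~\ref{thm:terrain}, we turn triangles into plateaus, as Agarwal and Suri do~\cite{AS98}. The difficulty is that a sample at a mark might be matched by a sloping triangle next to its plateau. We exclude this by ordering the heights and by hiding lower plateaus from the mark.

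\paragraph{Construction}
Start with $T_1,\dots,T_m$ from Section~\ref{sec:hulls}. Consider each segment $pv$ from a mark $p$ to a corner $v$ of one of these triangles. If it is not contained in $T_1\cup\dots\cup T_m$, add a small triangle outside this union whose interior meets $pv$. Choose the added triangles to be disjoint and call them $T_{m+1},\dots,T_{m'}$.

Choose $\delta\le\delta_0$ such that every triangle $R$ that is $\delta$-close to some $T_l$, with $l\le m'$, has two properties.
\begin{enumerate}[label=(\roman*)]
\item $R$ contains no mark of a triangle other than $T_l$.
\item If a segment $pv$ as above meets the interior of $T_l$, then $R$ meets the open segment $pv'$ for every $v'$ within distance $\delta$ of $v$.
\end{enumerate}
Choose $\gamma$ so that Lemma~\ref{lem:pin} yields $\delta$-closeness for $T_1,\dots,T_{m'}$. Add guards $T_{m'+1},\dots,T_N$ for all edges of these triangles, and let $k=3N$.

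A \emph{probe of height $h$} is a small square divided into $16k\times16k$ cells. It has a sample at each grid point, and the sample heights alternate between $h+\eps$ and $h-\eps$ like the colors of a chessboard. For $i\le m'$, put three probes of height $i$ in $T_i$, one for each corner and consisting of anchors for that corner. Put one probe of height $i$ in each guard $T_i$. Finally, add the sample $(p,i-\eps)$ for each mark $p$ of each $T_i$.

\paragraph{Completeness}
If $\chi$ is realizable, replace $T_1,\dots,T_m$ by the triangles of a sufficiently small loosening. We get $N$ disjoint triangles, each containing its probes and marks. Extend them to a triangulation of their convex hull without new vertices, and give the corners of the $i$th triangle the height $i$. This terrain has $k$ vertices and error exactly $\eps$ at each sample.

\paragraph{Soundness}
Let $f$ be a terrain with at most $k$ vertices that matches the samples.

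\begin{claim}
Every probe of height $h$ meets a triangle of the terrain on which $f\equiv h$.
\end{claim}
\begin{proof}
Take the side of a cell as the unit of length. The terrain has fewer than $2k$ triangles, so one of them meets the probe in a convex set of area at least $128k$ and perimeter at most $64k$. The inradius of a planar convex set is at least its area divided by its perimeter. So this triangle contains a disk of radius $2$ inside the probe, and hence a whole cell. We have $f\ge h$ at the ends of one diagonal of the cell, and $f\le h$ at the ends of the other. As $f$ is affine on the cell, the two pairs of values have the same sum. Thus all four values equal $h$.
\end{proof}

Each of the heights $1,\dots,N$ is therefore taken by at least three vertices. Since $k=3N$, each is taken by exactly three, and there are no other vertices. The vertices of height $i$ span a triangle $R_i$ of the terrain that meets all probes of height $i$. The $R_i$ are disjoint because $f$ has different values on them. For $i\le m'$, the triangle $R_i$ thus contains an anchor for each corner and misses a point of each guard. By Lemma~\ref{lem:pin}, it is $\delta$-close to $T_i$.

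\begin{claim}
For $i\le m$, the triangle $R_i$ contains every mark $p$ of $T_i$.
\end{claim}
\begin{proof}
Suppose not. By (i), $p$ lies in none of $R_1,\dots,R_{m'}$. Let $\tau$ be the face of the triangulation that has $p$ in its relative interior. Then the relative interior of $\tau$ avoids $R_1,\dots,R_{m'}$.

The sample at $p$ gives $f(p)\le i$. If all vertices of $\tau$ had height at least $i$, they would all have height exactly $i$, and $\tau$ would be a face of $R_i$. So $\tau$ has a vertex $v'$ of some height $j<i$. Let $v$ be the corresponding corner of $T_j$.

The open segment $pv'$ lies in the relative interior of $\tau$. By (ii), the segment $pv$ meets the interior of none of $T_1,\dots,T_{m'}$. By the choice of the added triangles, it is contained in $T_1\cup\dots\cup T_m$, and hence it is covered by edges of these triangles that are collinear with it. No two collinear edges meet, so $pv$ lies in a single edge, which is the edge of $T_i$ that contains $p$. Thus the corner $v$ of $T_j$ lies on $T_i$. This means that $T_j$ is a connector and $T_i$ is a thickened bar, which contradicts $j<i$.
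\end{proof}

Observation~\ref{obs:triangles} now gives a loosening, so $\chi$ is realizable.

For the version with a prescribed domain, take a rectangle with all $T_i$ in its interior. Add samples of height $N+1+\eps$ at its corners, and use $k=3N+4$. The four corners must be vertices of height at least $N+1$, and the rest of the argument is unchanged. This proves Theorem~\ref{thm:terrain}.

\section{Hardness of Loosening a Mechanism}\label{sec:mech}

We now prove Theorem~\ref{thm:mech}. We first rewrite~\eqref{eq:ot} as a planar system of simple inequalities. Then we realize each inequality by a connector and each variable by a lever.

\subsection{A Planar System of Strict Inequalities}

A \emph{literal} is a real variable or its negative. A \emph{clause} is an inequality of one of the forms
\[
u+v>0,\qquad u+v+w>0,\qquad u+v-uv>0,\qquad u+v+uv>0,
\]
where $u,v,w$ are literals, not necessarily distinct. Each left-hand side is symmetric in its arguments, and is increasing in each of them when all lie in $[-1/2,1/2]$. The \emph{incidence graph} of a system of clauses has one edge for each occurrence of a variable in a clause. A drawing of this multigraph is \emph{bimodal} if, around each variable, the positive occurrences are consecutive.

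\begin{lemma}\label{lem:system}
Given $\chi$, we can compute in polynomial time a system $\Phi$ of clauses with a bimodal planar embedding such that the following holds. If $\chi$ is realizable, then $\Phi$ has solutions arbitrarily close to the origin. In every solution with all values in $[-1/2,1/2]$, the first $2n$ variables are the coordinates of a realization.
\end{lemma}
\begin{proof}
For $\sigma=\pm1$, let $\varphi_\sigma(x)=x/(1+\sigma x)$. For $|x|<1$ we have
\[
x^2=\varphi_{1}\Bigl(\tfrac12\bigl(\varphi_{-1}(x)-\varphi_{1}(x)\bigr)\Bigr).
\]
Also $xy=\frac12((x+y)^2-x^2-y^2)$. So the left-hand sides of~\eqref{eq:ot} can be computed from the $2n$ coordinates by a circuit of polynomial size that uses negation, addition, halving, and $\varphi_{\pm1}$.

We assign two literals $\lo(g)$ and $\hi(g)$ to each node $g$ of the circuit. For an input, both are the input variable. For $g=-h$, let $\lo(g)=-\hi(h)$ and $\hi(g)=-\lo(h)$. For all other nodes, they are new variables subject to the following conditions.
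\[
\begin{array}{lll}
g=h+h': & \lo(g)<\lo(h)+\lo(h'), & \hi(g)>\hi(h)+\hi(h'),\\
g=h/2: & \lo(g)+\lo(g)<\lo(h), & \hi(g)+\hi(g)>\hi(h),\\
g=\varphi_\sigma(h): & \lo(g)<\varphi_\sigma(\lo(h)), & \hi(g)>\varphi_\sigma(\hi(h)).
\end{array}
\]
For $|u|<1$, the inequality $\varphi_\sigma(u)+v>0$ is equivalent to $u+v+\sigma uv>0$. As $-\varphi_\sigma(u)=\varphi_{-\sigma}(-u)$, all six conditions can be written as clauses. For each output $g$, add the clause $\lo(g)+\lo(g)>0$.

In a solution with values in $[-1/2,1/2]$, induction shows that the value of each node $g$ is defined and lies between $\lo(g)$ and $\hi(g)$. So all outputs are positive. Conversely, if we scale a realization towards the origin, the outputs stay positive and the values of all nodes tend to zero. By continuity, we can then choose lower and upper bounds that are arbitrarily close to these values and satisfy all clauses.

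To obtain planarity, start with a bimodal drawing that has polynomially many crossings, each between two edges. We remove them one by one with a strict version of the crossover from~\cite{DKMR18,LMM18}. Suppose that the edges of two occurrences $u$ and $v$ cross. Introduce variables $x,y,z,x',y'$, the clauses $u-x>0$ and $v-y>0$, and the clauses
\[
C_1\colon\ x+y-z>0,\qquad C_2\colon\ z-y-x'>0,\qquad C_3\colon\ z-x-y'>0.
\]
In the original clauses, replace the two occurrences by $x'$ and $y'$.

The new clauses imply $x'<x<u$ and $y'<y<v$, so the original clauses follow by monotonicity. Conversely, a solution of the old system extends with $x,x'$ arbitrarily close to $u$, with $y,y'$ arbitrarily close to $v$, and with $z$ arbitrarily close to $u+v$. The new part of the graph is the cycle $x,C_1,y,C_2,z,C_3$ with the chord $C_1z$. Paths leave it at $x,y,C_2,C_3$, in this cyclic order, which is the order needed to replace the crossing. The new variables have degree at most three, so the drawing remains bimodal.
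\end{proof}

\subsection{Connectors}

All bars in our construction are non-vertical. Given a perturbation, the \emph{room} at a contact is the signed vertical distance from the original contact point to the line of the perturbed bar. It is positive if the contact point lies on the connector's side of this line.

Our connectors are copies of the triangle with corners $A=(0,2)$, $B=(0,-2)$, and $C=(2,0)$; see Figure~\ref{fig:gadgets}. The base is $AB$, with marks $(0,\pm9/5)$. The legs have marks $(\lambda,2-\lambda)$ and $(\mu,\mu-2)$. The corner $C$ touches the outer side of a bar on the line $2x+y=4$. This bar is either a wall over $7/4\le x\le9/4$ with marks at $x=15/8$ and $x=17/8$, or a lever over $-1/4\le x\le9/4$ with mark $(1,2)$. There are four types.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llllll}
type & $(\lambda,\mu)$ & bar at $C$ & $F(a,b,c)$ & weights & clause\\\hline
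piston & $(1,1)$ & wall & $3a+b$ & $1/3,\ 1$ & $u+v>0$\\
adder & $(1,1)$ & lever & $3a+b+2c$ & $1/3,\ 1,\ 1/2$ & $u+v+w>0$\\
minus & $(3/2,1)$ & wall & $a+b-ab/3$ & $3,\ 3$ & $u+v-uv>0$\\
plus & $(1,3/2)$ & wall & $3a+b/3+ab/3$ & $1,\ 9$ & $u+v+uv>0$
\end{tabular}
\end{center}

If we substitute $u,v,w$ times the respective weights for $a,b,c$, then $F>0$ becomes the clause in the last column.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[fill=gray!25] (0,2)--(2,0)--(0,-2)--cycle;
\draw[very thick] (-3,2)--(0.25,2) (-3,-2)--(0.25,-2) (-0.25,4.5)--(2.25,-0.5);
\foreach \x/\y in {0/1.8,0/-1.8,1/1,1/-1,1/2,-1/2,-1/-2,7.5/3,10.5/0}{\fill (\x,\y) circle (0.09);}
\foreach \x/\y in {-2/2,-2/-2,0/4}{\draw[fill=white] (\x,\y) circle (0.12);}
\node[above] at (0,2) {$A$};
\node[below] at (0,-2) {$B$};
\node[right] at (2,0.1) {$C$};
\draw[fill=gray!25] (6,-2)--(6.7,0.5)--(6,3)--cycle;
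\draw[fill=gray!25] (9,0)--(9.7,1.5)--(9,3)--cycle;
\draw[fill=gray!25] (12,0)--(12.7,2)--(12,4)--cycle;
\draw[very thick] (5.6,3)--(9.4,3) (8.6,0)--(12.4,0);
\draw[very thick] (6.61,1.12)--(6.79,-0.12) (9.61,1.87)--(9.79,1.13) (12.61,2.5)--(12.79,1.5);
\end{tikzpicture}
\caption{Left: an adder with its three levers. Marks are black and ports are white. Right: part of a wire, with three pistons, their walls, and two levers. Here only the marks of the levers are shown.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:connector}
There is an absolute constant $\delta^*>0$ with the following property. Let $A$ and $B$ touch bars whose slopes are at most $1/20$ in absolute value. Consider a $\delta^*$-perturbation of the three bars in which the bar at $C$ is tight, and let $a,b,c$ be the rooms at $A,B,C$.
\begin{enumerate}[label=(\alph*)]
\item If some $\delta^*$-perturbation of the connector satisfies (L1) and (L2), then $F(a,b,c)>0$.
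\item If $F(a,b,c)>0$, then some tight perturbation of the connector satisfies (L2). Its displacement tends to zero with $a$ and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Tight legs lie on lines
\[
y=2+\alpha-(1+\alpha/\lambda)x\qquad\text{and}\qquad y=-2-\beta+(1+\beta/\mu)x.
\]
Let $D=2+\alpha/\lambda+\beta/\mu$, which is positive for small $\alpha,\beta$. The lines meet in the point $(x,y)$ with $x=(4+\alpha+\beta)/D$ and
\[
D\,(4-2x-y)=\Bigl(\frac6\lambda-3\Bigr)\alpha+\Bigl(\frac2\mu-1\Bigr)\beta+\Bigl(\frac1\lambda-\frac1\mu\Bigr)\alpha\beta .
\]
The bar at $C$ lies on $y=4-2x+c(x-1)$, where $c=0$ for a wall. For the adder we have $D(x-1)=2$. So for all four types, (L2) at $C$ is equivalent to $F(\alpha,\beta,c)>0$.

For (b), choose $\alpha<a$ and $\beta<b$ so close to $a$ and $b$ that $F(\alpha,\beta,c)>0$, and keep the base on the line $x=0$.

For (a), the whole perturbed triangle lies strictly on its side of each of the three bars. Translate its legs inwards until they are tight. This shrinks the triangle and preserves (L1) and (L2), so $F(\alpha,\beta,c)>0$. We have to show that nothing is gained by tilting the base.

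Let $-r$ and $-s$ be the $x$-coordinates of the corners near $A$ and $B$. If the perturbed bar at $A$ has slope $\theta$, then (L2) at $A$ says that $a>\alpha+(1+\alpha/\lambda+\theta)r$. The condition at $B$ is symmetric. For small $\delta^*$, we obtain
\[
a>\alpha+\eta r\quad\text{and}\quad b>\beta+\eta's\qquad\text{with }\eta,\eta'\in[4/5,\,6/5].
\]
Near the origin, the partial derivatives of $F$ in its first two arguments are positive and within a factor of $10$ of each other. If $r,s\ge0$, we are done.

Suppose that $r<0$. Condition (L1) for the mark $(0,9/5)$ gives $tr+(1-t)s\ge0$, where $t$ tends to $19/20$ as $\delta^*\to0$. So we may assume that $s\ge18|r|$. Since $18\cdot\frac45>10\cdot\frac65$, the mean value theorem yields
\[
F(a,b,c)>F(\alpha+\eta r,\,\beta+\eta's,\,c)\ge F(\alpha,\beta,c)>0.
\]
The case $s<0$ is symmetric.
\end{proof}

\subsection{Assembling the Mechanism}

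\paragraph{Construction}
Let $\Phi$ be the system from Lemma~\ref{lem:system}. We use two kinds of gadgets. Each has \emph{ports}, which are points on levers that will become contacts on the outer side.
\begin{itemize}[leftmargin=*]
\item A \emph{variable gadget} is a horizontal lever with its mark at the origin and its outer side above. It has ports at $x=1,2,\dots$ for the positive occurrences and at $x=-1,-2,\dots$ for the negative ones. The value of the variable is the negated slope of the lever. If the lever is tight, the room at the port $x=d$ is $|d|$ times the value of the literal.
\item A \emph{clause gadget} consists of a connector of the appropriate type, its bar at $C$, and the levers $[-3,1/4]\times\{\pm2\}$. These levers have marks $(-1,\pm2)$ and ports $(-2,\pm2)$, and their outer sides face the connector. The adder has a third port $(0,4)$ on the lever at $C$. On each lever, the mark is halfway between the port and the corner of the connector. So if the lever is tight, the two rooms on it sum to zero.
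\end{itemize}

Compute a planar orthogonal drawing of the embedded incidence graph in which vertices are rectangles~\cite{DETT99}. Enlarge it and place a translated gadget in each rectangle. Each gadget is contractible, the embedding is bimodal, and the clauses are symmetric. Hence we can extend the edges inside the rectangles to suitable ports without crossings. We obtain disjoint axis-parallel paths with polynomially many bends, called \emph{wires}, that leave their ports vertically on the outer side. Adding a detour if necessary, we give each wire at least one horizontal segment.

We arrange that both neighbors of every horizontal segment lie on the same side of it. If a wire goes up, right, and up, we let it go slightly further up, halfway to the right, down to the old level, right, and up. The other cases are symmetric.

Extend each horizontal segment slightly at both ends and make it a lever. Its outer side faces its two neighbors, and its mark lies between them at a position that we fix below. Replace each vertical segment by a piston, together with its wall, that has this segment as its base. For this we use a map $(x,y)\mapsto(x_0+\omega x,\,y_0+hy)$ with $\omega,h>0$. We take $\omega$ so small that no unwanted intersections occur, and that the slanted lever of an adder has slope at most $1/20$ in absolute value in the coordinates of the piston. The map multiplies both rooms of the piston by $h$, so it preserves the condition $3a+b>0$. The result is a one-sided mechanism.

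\paragraph{Boxes}
For the version with an outline, we modify each wire before inserting the pistons. Take a small part of one vertical segment. After translating and scaling coordinates, it runs along $x=0$ through the otherwise empty rectangle $[-2,3]\times[0,1]$, which we call a \emph{box}. Reroute it through $(0,0)$, $(1,0)$, $(1,1)$, and $(0,1)$. The levers for the two new horizontal segments are the entire bottom and top of the box. Their marks are at $x=-1$, and their inner sides face the interior of the box.

Such a lever is touched from the outer side at $x=0$ and from the inner side at $x=1$. Let $\rho(x)$ be the vertical displacement of its line towards the inner side. The two rooms are $\rho(0)$ and $-\rho(1)$. By (L1) we have $\rho(-1)\le0$, and therefore
\begin{equation}\label{eq:box}
-\rho(1)=-2\rho(0)+\rho(-1)\le-2\rho(0),
\end{equation}
with equality if the lever is tight.

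\paragraph{Wires}
Number the pistons of a wire $1,\dots,\ell$ from the variable to the clause. Let $a_j$ and $b_j$ be the rooms at the first and second end of piston $j$. Suppose that all one-sided bars are tight. The condition $F>0$ for piston $j$ has the form
\[
-b_j<\kappa_ja_j\qquad\text{with }\kappa_j\in\{3,\,1/3\}.
\]
The next lever gives $a_{j+1}\le-t_jb_j$, with equality if it is tight. For a one-sided lever, $t_j$ is the ratio of the distances from the mark to the two contacts. For a lever of a box, $t_j\in\{2,\,1/2\}$ by~\eqref{eq:box}. Together these conditions imply
\begin{equation}\label{eq:wire}
-b_\ell<\kappa a_1,\qquad\text{where }\kappa=\prod_{j\le\ell}\kappa_j\prod_{j<\ell}t_j.
\end{equation}
Conversely, if~\eqref{eq:wire} holds, we can satisfy all these conditions with tight levers by choosing each $a_{j+1}$ just below $t_j\kappa_ja_j$. The intermediate rooms then tend to zero with $a_1$.

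Put the marks of the one-sided levers of the wire midway between their contacts, except for one, which lets us give $\kappa$ any positive rational value. If the wire starts at the port $x=d$, we make $\kappa|d|$ equal to the weight $W$ of the corresponding corner in the clause gadget. Then~\eqref{eq:wire} says that \emph{the room at this corner is less than $W$ times the value of the literal}.

\paragraph{Completeness}
Suppose that $\chi$ is realizable, and take a solution of $\Phi$ near the origin. Rotate the variable levers about their marks accordingly. In each clause gadget, rotate the levers about their marks so that the rooms at the connector are just below the weighted literals and $F>0$ still holds. Then~\eqref{eq:wire} holds for each wire, and we set its levers as above. Lemma~\ref{lem:connector}(b) places all connectors. This is a tight loosening, and it becomes arbitrarily small as the solution approaches the origin.

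\paragraph{Soundness}
Consider a $\delta_0$-loosening. Translate each one-sided lever towards its inner side until it is tight. This preserves (L2). Return each wall to its original position. This also preserves (L2): the perturbed corner at the wall has its $x$-coordinate between those of the two marks, and by (L1) the wall does not move outwards in this range.

We choose $\delta_0$ so small that the result is a $\delta^*$-perturbation in the coordinates of every connector. We also require that all variable values, and all rooms in clause gadgets divided by their weights, lie in $[-1/2,1/2]$. By Lemma~\ref{lem:connector}(a), these quotients satisfy the corresponding clause, and~\eqref{eq:wire} holds for every wire. Thus the literals are larger than the quotients, and by monotonicity they satisfy the clause as well. Lemma~\ref{lem:system} now gives part (b) of Theorem~\ref{thm:mech}.

\paragraph{The Outline}
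It remains to compute an outline of the mechanism with boxes. Thicken all one-sided bars. We call the boundaries of the connectors, the thickened bars, and the boxes \emph{cycles}. A \emph{door} is the part of a base between its marks, an edge of a thickened bar other than the bar itself, or a vertical side of a box. A \emph{region} is a component of the complement of the cycles that is not the interior of a triangle. Let $H$ be the bipartite graph that joins a cycle to a region if one of its doors borders the region.

The graph $H$ is connected. To see this, omit the vertical sides of the boxes for a moment. The remaining triangles and bars form a thickening of the plane incidence graph, so the components of their complement correspond to its faces. Each vertical side of a box cuts one pocket off a face. So in $H$, the box of a wire is adjacent to its two pockets and to what remains of the faces on both sides of the wire. The dual of a plane graph is connected, so all regions lie in one component of $H$. Every cycle has a door, so it lies in that component too.

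Take a spanning tree of $H$. In each region that is not a leaf, draw a polygonal tree that reaches one door of each neighboring cycle in the spanning tree, using distinct points on the doors. Thicken it to a simple polygon that has one short edge in the interior of each of these doors and otherwise lies in the region. These polygons can be chosen disjoint, and can be computed in polynomial time from triangulations of the regions.

Add the boundaries of these polygons to the cycles and delete the shared open segments. Each deletion merges two different closed curves, because the deletions follow a tree. In the end there is a single closed curve whose only self-intersections are the contacts. All bars and legs are intact. A connector is a leaf of $H$, so its base has exactly one gap. After we suppress vertices with straight angles, this curve is an outline. This completes the proof of Theorem~\ref{thm:mech}.

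\begin{proof}[Proof of Corollary~\ref{cor:bits}]
Goodman, Pollack, and Sturmfels~\cite{GPS89} showed that there are realizable $\chi$ on $n$ points such that every integer realization has a coordinate of absolute value $2^{2^{\Omega(n)}}$. Our reductions turn these into yes-instances of size $n^{O(1)}$. In each soundness proof, the slopes of the variable levers are slopes of edges of the given solution. A rational solution with $L$ bits therefore gives, after clearing denominators, an integer realization with $O(nL)$ bits per coordinate. Hence $L=2^{\Omega(n)}$.
\end{proof}

\section{Conclusion}

All our reductions start from a configuration that is feasible except that some of its parts touch. The hard task is to decide whether all contacts can be opened at once. For simple polygons and for plateaus of different heights, touching is excluded by the nature of the problem. For hulls and for triangle covers one could allow it, and our instances would then always be feasible.

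\begin{question}
Is \hulls \ER-hard if the hulls need only have disjoint interiors?
\end{question}

We measured a terrain by its number of vertices. Its number of triangles also depends on how many vertices lie on the boundary of the domain, and our counting argument does not control this.

\begin{question}
Does Theorem~\ref{thm:terrain} hold if $k$ bounds the number of triangles?
\end{question}

\end{document}
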